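\documentclass[3p,preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\Oh}{\mathrm{O}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{A Short Proof for Sorting under Stochastic Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We want to sort $n$ independent random values, each of which lies in a known interval and can be revealed at a cost.
Chaplick, Halldórsson, de Lima and Tonoyan proved that a decision tree of minimum expected cost can be found in time $\Oh(n^5)$.
We give a short proof of their theorem by a charging argument.
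It yields a formula for the optimal cost and lowers the running time to $\Oh(n^3)$.
We also give a short proof of their approximation result for finding the minimum value, and improve its expected ratio from $1.4507$ to the optimal $4/3$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Suppose that we have to rank $n$ samples by some quantity.
A cheap test places each sample in an interval, and an expensive test gives its exact value.
If two intervals are disjoint, then the cheap test already orders the two samples.
If they overlap, then at least one expensive test, or {\bf query}, is needed, and its outcome may make further queries necessary.
We would like to find the ranking while spending as little as possible on queries.

Problems of this kind go back to Kahan~\cite{kahan} and to Olston and Widom~\cite{olston}; Erlebach and Hoffmann~\cite{survey} survey the area.
Halldórsson and de Lima~\cite{hdl} studied sorting when an adversary chooses the values.
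Chaplick, Halldórsson, de Lima and Tonoyan~\cite{chlt} introduced the version in which the values are drawn independently from known distributions.
Their main result is that an adaptive strategy of minimum expected cost can be computed in time $\Oh(n^3d^2) = \Oh(n^5)$, where $d$ is the largest number of intervals with a common point~\cite[Theorem~4 and Sections~2.1, 2.3]{chlt}.

Their proof, the only one we know of, follows the cascade of queries that a first query sets off.
The line is cut into regions.
One table holds the optimal cost between two regions, two further tables follow the cascade to the left and to the right, and a separate computation gives the probability that its first wave reaches a given region.
Each of the three tables is justified by an optimal substructure argument.

\paragraph{Our results}
We prove the sorting theorem without analyzing cascades or the structure of optimal decision trees.
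A single recurrence assigns a number to every run of consecutive overlapping intervals.
In terms of these numbers, the cost of \emph{any} strategy is a quantity that does not depend on the strategy, plus one charge per query.
Every charge has nonnegative expectation, and an explicit strategy makes all these expectations zero.
The recurrence can be evaluated in time $\Oh(n^3)$, which answers the question in~\cite[Section~4]{chlt} of whether $\Oh(n^4)$ is possible.
The same argument covers nested intervals, disconnected instances, and distributions with atoms.

For finding the item of minimum value, Chaplick \emph{et al.}\ obtain an expected approximation ratio of $1.4507$ through a long case analysis~\cite[Theorem~11]{chlt}.
We show, independently of the sorting result, that choosing between two fixed strategies gives $4/3$, which is best possible.
Neither proof relies on any earlier result.

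\paragraph{Other related work}
The test for when sorting is finished (Lemma~\ref{lem:stop}) comes from~\cite{hdl}.
The form of our strategy is that of~\cite{chlt}: make all forced queries, then look up the best first query for a remaining run of intervals.
What is new is how that query is computed and proved optimal.
Bounding all strategies by an amortization that one strategy makes tight is the plan used by Kleinberg, Waggoner and Weyl~\cite{kww} for Weitzman's Pandora's box problem~\cite{weitzman}.
Our recurrence resembles M\"obius inversion, and conditioning on a largest set that is determined from outside is a familiar device in percolation.

Bampis \emph{et al.}~\cite{bampis} study stochastic sorting and minimum problems on general hypergraphs, and compare the expected cost of a strategy with that of an optimum query set.
In that measure they obtain $4/3$ for the minimum problem with uniform costs.
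Their bounds use the probability that an interval contains another item's value, which also gives the first-order terms of our formula.

\paragraph{Organization of the paper}
We treat sorting in Section~\ref{sec:sorting} and the minimum problem in Section~\ref{sec:minimum}.
Section~\ref{sec:future} lists some open questions.

\section{Sorting}
\label{sec:sorting}

Let $N = \{1, \ldots, n\}$ be the set of items.
Item $i$ has an open interval $I_i = (\ell_i, r_i)$, a cost $w_i \geq 0$, and a random value $v_i \in I_i$, which a query to $i$ reveals.
We write $w(S) = \sum_{i \in S} w_i$.
The values are independent.
As in~\cite{chlt}, the probability that $v_i$ lies in a given open interval is available in constant time, and we count arithmetic operations.

A {\bf strategy} chooses its queries adaptively, possibly at random.
It may stop once it knows a permutation that sorts the values, wherever the unrevealed values lie in their intervals.\footnote{In~\cite{chlt}, each distribution is also assumed to have mass arbitrarily close to both ends of its interval. Both orders in the proof of Lemma~\ref{lem:stop} then have positive probability, so nothing changes if we only ask for correctness with probability one.}
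Throughout, $U$ denotes the set of items that have not yet been queried.

\begin{lemma}[cf.~\cite{hdl}]
\label{lem:stop}
A strategy may stop if and only if the intervals of $U$ are pairwise disjoint and contain no revealed value.
\end{lemma}

\begin{proof}
If the condition holds, list the intervals of $U$ and the revealed values from left to right.
If it fails, then for some $u \in U$ the interval $I_u$ contains a possible value of another item $k$.
Since $I_u$ is open, both $v_u < v_k$ and $v_u > v_k$ remain possible.
\qed
\end{proof}

\subsection{An optimal strategy}
\label{sec:strategy}

Call an item {\bf outer} if its interval contains the interval of another item.
The other items have no nested intervals, so we can number them $1, \ldots, m$ in such a way that
\begin{equation}
\label{eq:order}
\ell_1 < \cdots < \ell_m \qquad \mbox{and} \qquad r_1 < \cdots < r_m.
\end{equation}

\begin{definition}
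A {\bf block} is a set $B = [a,b] = \{a, a+1, \ldots, b\}$, with $1 \leq a \leq b \leq m$, such that $I_k$ meets $I_{k+1}$ whenever $a \leq k < b$.
The union of its intervals is $I_B = (\ell_a, r_b)$.
The block is {\bf isolated} if no item of $N \setminus B$ has its value in $I_B$.
\end{definition}

Let $X_B$ be the indicator of the event that $B$ is isolated.
It depends only on the values of items outside $B$.
For a block $B$ and a set $A$ with $B \subseteq A \subseteq N$, let
\begin{displaymath}
p(A,B) = \prod_{k \in A \setminus B} \Prob[v_k \notin I_B],
\end{displaymath}
so that $\Exp[X_B] = p(N,B)$ and $p(B,B) = 1$.

The idea is as follows.
A strategy can save the cost $w_j$ only if $\{j\}$ is isolated, so it saves at most $\sum_{j \leq m} w_j X_{\{j\}}$.
This is an overestimate, since two overlapping intervals cannot both be saved.
We correct it by adding a term $z(B) X_B$ for every larger block $B$.

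We define the numbers $z(A)$ by induction on the size of the block $A$.
For $j \in A$, write
\begin{equation}
\label{eq:lambda}
\lambda(A,j) = \sum_{B \,:\, j \in B \subseteq A} z(B) \, p(A,B),
\end{equation}
where, here and below, $B$ ranges over blocks.
For a single item, let $z(\{j\}) = w_j$.
If $|A| \geq 2$, choose $z(A)$ so that
\begin{equation}
\label{eq:norm}
\min_{j \in A} \lambda(A,j) = 0.
\end{equation}
There is exactly one such choice, because $z(A)$ occurs in every $\lambda(A,j)$ with coefficient $1$, and all other terms come from smaller blocks.
Fix an item that attains the minimum, and call it the {\bf pivot} of $A$.
The numbers $z(A)$ may be negative, but we always have $\lambda(A,j) \geq 0$.

The {\bf pivot strategy} repeatedly applies the first of the following rules that is applicable.
\begin{enumerate}
\item If some $j \in U$ is outer, or $I_j$ contains a revealed value, query $j$.
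\item If $U$ contains a block with at least two items, take an inclusion-maximal such block and query its pivot.
\item Stop.
\end{enumerate}

\begin{theorem}
\label{thm:sort}
The pivot strategy sorts the values, and no strategy has smaller expected cost.
Its expected cost is
\begin{equation}
\label{eq:opt}
w(N) - \sum_B z(B) \, p(N,B).
\end{equation}
This number and all pivots can be computed in time $\Oh(n^3)$ and space $\Oh(n^2)$.
\end{theorem}

\begin{proof}
We prove optimality here and the complexity bounds in Section~\ref{sec:time}.
Consider any strategy.
When it queries an item $j \in U$, call a block $B$ a {\bf candidate} if $j \in B \subseteq U$, and define the {\bf charge} of the query to be the sum of $z(B)$ over all isolated candidates.

\emph{Step 1: for every realization of the values,}
\begin{equation}
\label{eq:identity}
\cost = w(N) - \sum_B z(B) X_B + \mbox{(sum of all charges)}.
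\end{equation}
Let $F$ be the set of items that are never queried.
A block is a candidate exactly once if it is not contained in $F$, namely at the first query to one of its items, and never otherwise.
So the right-hand side of~(\ref{eq:identity}) equals $w(N) - \sum_{B \subseteq F} z(B) X_B$.
By Lemma~\ref{lem:stop}, $F$ contains no block with two or more items, and for $u \in F$ the interval $I_u$ contains no value other than $v_u$.
Thus $u$ is not outer and $\{u\}$ is an isolated block.
Hence $\sum_{B \subseteq F} z(B) X_B = w(F)$, which proves~(\ref{eq:identity}).

\emph{Step 2: every charge has nonnegative expectation.}
Condition on the history up to the moment of the query.
This fixes $U$, $j$ and the revealed values, while the values in $U$ are still independent and have their original distributions.

The union of two isolated candidates is a block, because they share $j$, and it is again an isolated candidate.
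So either no candidate is isolated and the charge is zero, or one isolated candidate contains all the others.
Let $E_A$ be the event that this largest isolated candidate is $A$.
It says that $X_A = 1$ and that $X_{A'} = 0$ for every candidate $A'$ strictly containing $A$.
Therefore $E_A$ depends only on values of items outside $A$, and conditioning on it does not change the joint distribution of the values in $A$.

Given $E_A$, only candidates $B \subseteq A$ can be isolated.
No item outside $A$ has its value in $I_B \subseteq I_A$, so $B$ is isolated exactly when $v_k \notin I_B$ for all $k \in A \setminus B$.
This has probability $p(A,B)$.
By~(\ref{eq:lambda}),
\begin{equation}
\label{eq:charge}
\Exp[\mbox{charge} \mid \mbox{history}] = \sum_{\mathrm{candidates}\ A} \Prob[E_A \mid \mbox{history}] \cdot \lambda(A,j) \geq 0.
\end{equation}
Taking expectations in~(\ref{eq:identity}), we see that~(\ref{eq:opt}) is a lower bound for every strategy.

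\emph{Step 3: the pivot strategy is correct, and its charges have expectation zero.}
Under Rule~1 the charge is zero: an outer item has no candidates, and if $I_j$ contains a revealed value, then no candidate is isolated.

Suppose that Rule~1 does not apply, and let $A = [a,b]$ be any inclusion-maximal block in $U$.
We claim that $I_A$ is disjoint from $I_k$ for every $k \in U \setminus A$.
Since $k$ is not outer, we may assume by symmetry that $b < k \leq m$.
If $b+1 \in U$, then maximality gives $r_b \leq \ell_{b+1} \leq \ell_k$.
Otherwise $b+1 < k$ and $v_{b+1}$ has been revealed.
By~(\ref{eq:order}) we have $\ell_b < v_{b+1} < r_k$, and $v_{b+1}$ lies in neither $I_b$ nor $I_k$, so $r_b \leq v_{b+1} \leq \ell_k$.
This proves the claim.

As $I_A$ contains no revealed value either, $A$ is isolated whatever the unrevealed values are.
When Rule~2 queries the pivot $j$ of $A$, the event $E_A$ is thus certain, and by~(\ref{eq:charge}) the expected charge is $\lambda(A,j) = 0$.
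When Rule~3 applies, each item of $U$ forms a maximal block by itself, so the claim and Lemma~\ref{lem:stop} allow the strategy to stop.
By~(\ref{eq:identity}), its expected cost is exactly~(\ref{eq:opt}).
\qed
\end{proof}

The strategy branches only on which intervals contain each revealed value, so it is a finite decision tree.
As in~\cite{chlt}, the tree is stored implicitly.
If we mark the intervals that contain a revealed value, then the table of pivots gives each next query in time $\Oh(n)$.

\subsection{Computing the pivots}
\label{sec:time}

For $1 \leq a \leq c \leq m$ and $1 \leq e \leq b \leq m$, let
\begin{displaymath}
L(a,c) = \prod_{a \leq k < c} \Prob[v_k \leq \ell_c]
\qquad \mbox{and} \qquad
R(e,b) = \prod_{e < k \leq b} \Prob[v_k \geq r_e].
\end{displaymath}
Multiplying in one factor at a time gives all these products in time $\Oh(n^2)$.
By~(\ref{eq:order}), the value of an item $k < c$ can miss $I_{[c,e]}$ only on the left, and that of an item $k > e$ only on the right.
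So~(\ref{eq:lambda}) reads
\begin{displaymath}
\lambda([a,b],j) = \sum_{a \leq c \leq j \leq e \leq b} z([c,e]) \, L(a,c) \, R(e,b).
\end{displaymath}
When $j$ is replaced by $j+1$, this sum gains the terms with $c = j+1$ and loses those with $e = j$.
Hence, for $a \leq j < b$,
\begin{equation}
\label{eq:diff}
\lambda([a,b],j+1) - \lambda([a,b],j) = L(a,j+1) \, \lambda([j+1,b],j+1) - R(j,b) \, \lambda([a,j],j).
\end{equation}

We process the blocks by increasing size, starting from $\lambda(\{j\},j) = z(\{j\}) = w_j$.
The right-hand side of~(\ref{eq:diff}) involves only smaller blocks, so it determines the values $\lambda([a,b],\cdot)$ up to a common additive constant, and~(\ref{eq:norm}) fixes that constant.
This gives the pivot, and also
\begin{displaymath}
z([a,b]) = \lambda([a,b],a) - \sum_{a \leq e < b} z([a,e]) \, R(e,b).
\end{displaymath}
Each of the $\Oh(n^2)$ blocks takes time $\Oh(n)$, including the product $p(N,[a,b])$ needed for~(\ref{eq:opt}).
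For each block we keep only $z$, the pivot, and the values of $\lambda$ at its first and last items.
This completes the proof of Theorem~\ref{thm:sort}.

As an illustration, take the intervals $(0,100)$, $(95,105)$ and $(98,198)$ from~\cite[Section~2.2]{chlt}, with unit costs and uniform distributions.
We obtain
\begin{center}
\begin{tabular}{llll}
$A$ & $\lambda(A,\cdot)$ & pivot & $z(A)$ \\ \hline
$[1,2]$ & $0,\ 0.45$ & $1$ & $-0.5$ \\
$[2,3]$ & $0.63,\ 0$ & $3$ & $-0.3$ \\
$[1,3]$ & $0.016,\ 0.1245,\ 0$ & $3$ & $-0.009$
\end{tabular}
\end{center}
and~(\ref{eq:opt}) equals $2.0915$.
Adding the values of $\lambda$ in the last row gives $2.1075$, $2.216$ and $2.0915$, which are the costs found in~\cite{chlt} for the three possible first queries.

\subsection{Values on interval endpoints}

Nothing above prevents a value from coinciding with an endpoint of another interval, so atoms need no special treatment.

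The extension to closed and half-open intervals sketched in~\cite[Section~2.4]{chlt} also carries over.
Keep the notation $I_i$ for the open interval $(\ell_i, r_i)$, regard single-point intervals as already queried at no cost, and call $j$ outer if $I_j$ contains all possible values of some other item.
Suppose that the remaining intervals satisfy~(\ref{eq:order}), as they do in the dynamic program of~\cite{chlt}.
Then the proofs hold unchanged, since they only need $\ell_k \leq v_k \leq r_k$.
For closed intervals, (\ref{eq:order}) is a real assumption, because an interval that contains another and shares an endpoint with it need not be queried.
For example, $[0,2]$ can be saved if the value in $[0,1]$ turns out to be $0$.

\section{Finding the Minimum}
\label{sec:minimum}

We return to open intervals and assume that the costs are positive.
A strategy may now stop as soon as it can name an item of minimum value.
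For a given realization, let $\opt$ be the least cost of a set of queries that makes this possible.
Following~\cite{chlt}, we measure a strategy by its {\bf expected ratio} $\Exp[\cost/\opt]$, where $0/0$ counts as $1$.

We first simplify the instance.
While the problem is unsolved, consider an unqueried interval with the smallest left endpoint.
All values lie to the right of that endpoint.
If the interval contains a revealed value or another unqueried interval, then it contains the minimum of all other values.
It must then be queried even if all other values are known, so we query it.
These queries add the same amount to $\cost$ and to $\opt$, which cannot increase the ratio.

If this process ends with the problem unsolved, call the last interval considered $I_1$.
Discard the revealed items and the items with $\ell_k \geq r_1$, all of which are known to have values above $v_1$.
After renumbering and scaling, we have $n \geq 2$ and
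\begin{displaymath}
\ell_1 \leq \cdots \leq \ell_n < r_1 < r_2, \ldots, r_n, \qquad w_1 = 1.
\end{displaymath}
We say that there is a {\bf hit} if $v_k \in I_1$ for some $k \geq 2$.
Let $h$ be the probability of a hit, and let
\begin{displaymath}
W = \sum_{k \geq 2} w_k, \qquad x = \sum_{k \geq 2 \,:\, \ell_k < v_1} w_k, \qquad M = \{k : \ell_k < \min\nolimits_i v_i\}.
\end{displaymath}
Note that $x \in [0,W]$ depends only on $v_1$, so it is independent of whether there is a hit.
If $v_1$ is the minimum, then $w(M) = 1+x$.

\begin{lemma}[cf.~{\cite[Lemma~6]{chlt}}]
\label{lem:opt}
If there is a hit, then $\opt = w(M)$. Otherwise $\opt = \min(1+x, W)$.
\end{lemma}

\begin{proof}
We can name a queried item if and only if all of $M$ has been queried.
An unqueried item $k \geq 2$ can never be named, since $v_1 < r_1 < r_k$.
Item $1$ can be named without being queried if and only if all other items have been queried and there is no hit.
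\qed
\end{proof}

We compare two strategies.
The {\bf forward strategy}, due to Kahan~\cite{kahan}, queries $1, 2, \ldots$ in turn, and stops before item $k$ if some revealed value is at most $\ell_k$.
It queries exactly $M$.
The {\bf deferring strategy} queries $2, 3, \ldots$ in turn until a value falls in $I_1$, and then runs the forward strategy, reusing the values it knows.
If there is no hit, it names item $1$.
This is one of the decision trees described in~\cite[Section~3]{chlt}; the left-to-right order is what makes its analysis short.

\begin{theorem}
\label{thm:min}
For arbitrary query costs, there is a deterministic polynomial-time strategy for the minimum problem with expected ratio at most $4/3$.
No strategy achieves a smaller constant.
\end{theorem}

\begin{proof}
Call $\cost/\opt - 1$ the excess, and write $y^+ = \max(y,0)$.
Without a hit, the two strategies pay $1+x$ and $W$.
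By Lemma~\ref{lem:opt}, the forward strategy then has excess $(1+x-W)^+/W$, and the deferring strategy has excess at most $(W-1-x)^+$.

With a hit, the forward strategy is optimal.
Let $J \geq 2$ be the first index with $v_J \in I_1$, so that the deferring strategy queries $M \cup \{2, \ldots, J\}$.
If $v_1 > \ell_J$, then all values exceed $\ell_J$, so this set is just $M$.
Otherwise $v_1$ is the minimum, $\opt = 1+x$, and the cost is at most $1+W$.
In both cases the excess is at most $W-x$.

These three bounds are convex in $x$, so each lies below its chord on $[0,W]$.
Let $q = \Exp[x]/W$.
By independence, the expected excesses of the forward and deferring strategies are at most
\begin{displaymath}
\alpha = (1-h) \cdot \frac{q + (1-q)(1-W)^+}{W}
\qquad \mbox{and} \qquad
\beta = (1-q) \bigl( hW + (1-h)(W-1)^+ \bigr),
\end{displaymath}
respectively.
Both $h$ and $q$ can be computed in linear time, and we run the strategy with the smaller bound.
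Suppose that $\alpha, \beta > 1/3$; in particular $h, q < 1$.

\emph{Case 1}, $W \geq 1$.
Let $s = W-1+h$.
Then $\alpha = (1-h)q/W$ and $\beta = (1-q)s$, so $s > 0$ and
\begin{displaymath}
3q > \frac{W}{1-h} = 1 + \frac{s}{1-h} \geq 1+s, \qquad 3(1-q) > \frac{1}{s}.
\end{displaymath}

\emph{Case 2}, $W < 1$.
Let $u = (1-q)W \in (0,W]$ and $s = u/(1-u) > 0$.
Then $\alpha = (1-h)(1-u)/W \leq (1-h)/s$ and $\beta = hu$, so
\begin{displaymath}
3(1-h) > s, \qquad 3h > \frac{1}{u} = 1 + \frac{1}{s}.
\end{displaymath}
In either case, adding the two inequalities gives $3 > 1 + s + 1/s \geq 3$, a contradiction.

For the lower bound we use, as in~\cite{bampis}, two overlapping intervals with costs $w_1 = 1$ and $w_2 = 2$.
Let $I_1 = (0,2)$ and $I_2 = (1,3)$, with $\Prob[v_1 \in I_2] = 2/3$ and $\Prob[v_2 \in I_1] = \varepsilon$.
A strategy that starts with item $1$ pays $3$ instead of $2$ with probability $2(1-\varepsilon)/3$.
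One that starts with item $2$ pays at least $2$ instead of $1$ with probability $1/3$.
So every strategy has expected excess at least $(1-\varepsilon)/3$.
\qed
\end{proof}

\section{Further Questions}
\label{sec:future}

Our sorting algorithm spends linear time on each block in order to locate its pivot.
We do not know whether the pivots have enough structure to allow a subcubic algorithm.
It would also be interesting to handle closed intervals that are nested and share endpoints of positive probability.

For the minimum problem, Theorem~\ref{thm:min} determines the best expected ratio against an optimum query set.
It leaves open the question from~\cite{chlt} of whether a decision tree of minimum expected cost can be found in polynomial time.

\end{document}
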